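\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\hbar}
\newcommand{\eps}{\varepsilon}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[fact]{Remark}
\numberwithin{equation}{section}

\title{Super stable envelopes from the class of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

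\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rim\'anyi and Rozansky that super stable envelopes exist, are represented by super weight functions, and, like these functions, transform by the Yangian $\check R$-matrices of $\gl(M|N)$ with $M+N=2$. A Demazure--Lusztig operator preserves the divisibility axiom, and modulo $\h$ it is minus a transposition. These two facts produce the envelopes from the class of a point, together with their $R$-matrix, for all $\gl(M|N)$ at once. One linear identity then matches the envelopes with the weight functions. The $R$-matrix relations for the weight functions follow because each of them is, up to a common factor, a fixed point restriction of an envelope on a larger Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} recover the Yangian $R$-matrix of $\gl(N)$ from cotangent bundles of partial flag varieties, and they are computed by the Tarasov--Varchenko weight functions \cite{RTV}. Rim\'anyi and Rozansky \cite{RR} found a version of this picture for Lie superalgebras. Their main theorem concerns four vector bundles over the Grassmannian, labeled $r=00,10,01,11$, and has three parts.
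\begin{enumerate}
\item[(i)] Super stable envelopes exist and are unique.
\item[(ii)] They are represented by explicit rational functions, the super weight functions.
\item[(iii)] Both the envelopes and the rational functions themselves form local tensor coordinates, whose $\check R$-matrices are those of the Yangians of $\gl(2|0)$, $\gl(1|1)$, $\gl(1|1)$, $\gl(0|2)$.
\end{enumerate}
See \cite[Theorems 6.5, 7.3, 8.3, 8.4 and Section 9]{RR}.

The aim of this note is a short and self-contained proof of (i)--(iii). The proof in \cite{RR} starts from four families of weight functions. For each family it needs polynomiality and two divisibility properties of all fixed point substitutions, and then the GKM theorem to obtain cohomology classes. The $R$-matrix relations are reduced to four $4\times4$ matrix identities. We argue in the opposite direction, from the envelopes to the weight functions, and need none of these steps.

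Sections \ref{sec:spaces} and \ref{sec:stab} contain the definitions. In Section \ref{sec:exist} we prove (i), and find how the Demazure--Lusztig operators act on the envelopes, from two lemmas of a few lines each. The super signs enter only as the sign of a partial Vandermonde product under a transposition. In Section \ref{sec:weight} we prove (ii) by checking one linear identity and evaluating one product, and we transfer the operator relations to the weight functions by enlarging the Grassmannian. Sections \ref{sec:ltc} and \ref{sec:yang} translate these relations into (iii). The argument for the envelopes does not depend on the number of steps of the flag, so we give it for every $\gl(M|N)$. Weight functions are treated for $M+N=2$, as in \cite{RR}.

Our tools come from earlier work. For cotangent bundles, the operators we use are implicit in the recursion of \cite{RTV}. Mihalcea, Naruse and Su \cite{MNS} showed that they generate, from the class of a point, the Chern--Schwartz--MacPherson classes of Schubert cells, which are equivalent to stable envelopes. This is the closest precedent for Section \ref{sec:exist}; see also \cite{Su} for the Hecke action on stable bases. In \cite{MNS,Su} the classes are known to exist beforehand. Our point is that the operators preserve the axioms, for any choice of parities, and hence prove existence. Lemma \ref{lem:lead} is the usual uniqueness argument of \cite[Section 3.3]{MO}. The idea of viewing Chern roots as additional equivariant variables is borrowed from Aganagic and Okounkov \cite{AO}; compare \cite{BR} for Schubert polynomials.

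There are also two general theories of stable envelopes that lead to superalgebras. Ishtiaque, Moosavian and Zhou \cite{IMZ} construct elliptic envelopes by Okounkov's inductive method, and recover the $r=10$ formulas of \cite{RR} as a limit. Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2} construct envelopes in the critical cohomology of symmetric quiver varieties. These theories reach much further than this note, at the cost of substantial geometry. We use only the standard description of the equivariant cohomology of a flag variety.

\section{The spaces $X^{(r)}_\lambda$ and their equivariant cohomology}\label{sec:spaces}

\subsection{The spaces}
Fix $r=(r_1,\dots,r_m)\in\{0,1\}^m$. Call a letter $c\in\{1,\dots,m\}$ \emph{even} if $r_c=0$ and \emph{odd} if $r_c=1$. For non-negative integers $\lambda_1,\dots,\lambda_m$ with sum $n$, let $\F_\lambda$ be the variety of flags $0=F_0\subset\dots\subset F_m=\C^n$ with $\dim F_c/F_{c-1}=\lambda_c$. Following \cite[Section 2.3.3]{RR}, let $X^{(r)}_\lambda$ be the vector bundle over $\F_\lambda$ with fiber
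\[
\{\phi\in\End(\C^n)\ :\ \phi(F_c)\subset F_{c-1}\text{ for even }c,\quad \phi(F_c)\subset F_c\text{ for odd }c\}.
\]
For $m=2$ and $\lambda=(k,n-k)$ these are the four bundles over $\Gr_k\C^n$ in (i)--(iii). The torus $\T=(\C^\times)^n\times\C^\times_\h$ acts through $\C^n$ and by scaling the fibers. We have $H^*_\T(\mathrm{pt})=\C[z,\h]$, where $z=(z_1,\dots,z_n)$ and all variables have degree $1$.

The fixed points $p_I$ are indexed by the set $\I_\lambda$ of words $I=I_1\dots I_n$ in which the letter $c$ occurs $\lambda_c$ times. The point $p_I$ is the flag in the zero section whose $F_c$ is spanned by the $i$th coordinate vectors with $I_i\le c$. The group $S_n$ acts on words and variables by $(\sigma I)_{\sigma(i)}=I_i$ and $\sigma z_i=z_{\sigma(i)}$. We write $s_{i,j}$ for a transposition, and $s_a=s_{a,a+1}$.

\subsection{Equivariant cohomology}
Let $H_\lambda=H^*_\T(X^{(r)}_\lambda)=H^*_\T(\F_\lambda)$. Let $P_\lambda$ be the ring of polynomials over $\C[z,\h]$ in $m$ groups of variables, of sizes $\lambda_1,\dots,\lambda_m$, that are symmetric in each group. We use the following standard facts \cite{AF}. Sending the $c$th group to the Chern roots of $F_c/F_{c-1}$ defines a graded surjection $P_\lambda\to H_\lambda$. A class $f$ is determined by its restrictions $f|_J\in\C[z,\h]$ to the fixed points $p_J$. The restriction $f|_J$ is computed by substituting $\{z_i:J_i=c\}$ for the $c$th group in a representative of $f$.

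Let $S_n$ act on $P_\lambda$ through the variables $z$ only. The substitution rule gives
\begin{gather}
z_i-z_j\ \text{ divides }\ f|_J-f|_{s_{i,j}J},\label{eq:gkm}\\
(\sigma f)|_J=\sigma\bigl(f|_{\sigma^{-1}J}\bigr).\label{eq:act}
\end{gather}
By \eqref{eq:act} the action descends to $H_\lambda$.

\subsection{Repelling weights}
Write $c\prec c'$ if $c<c'$, or if $c=c'$ is odd. The tangent weights at $p_I$ are the horizontal weights $z_i-z_j$ with $I_i>I_j$ and the vertical weights $z_i-z_j+\h$ with $I_i\prec I_j$. Such a weight is \emph{$\sigma$-repelling} if $\sigma^{-1}(i)>\sigma^{-1}(j)$. Let $e^{\hor}_{\sigma,I}$ and $e^{\ver}_{\sigma,I}$ be the products of the $\sigma$-repelling weights of each kind, and put $e_{\sigma,I}=e^{\hor}_{\sigma,I}e^{\ver}_{\sigma,I}$. We omit the index $\sigma$ when $\sigma=\id$. Thus
\[
e^{\hor}_I=\prod_{i>j,\ I_i>I_j}(z_i-z_j),\qquad
e^{\ver}_I=\prod_{i>j,\ I_i\prec I_j}(z_i-z_j+\h),
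\]
and $e^{\hor}_{\sigma,I}=\sigma e^{\hor}_{\sigma^{-1}I}$, $e^{\ver}_{\sigma,I}=\sigma e^{\ver}_{\sigma^{-1}I}$. Define
\[
\eps(c,c')=\begin{cases}-1&\text{if $c=c'$ is even,}\\ \phantom{-}1&\text{otherwise.}\end{cases}
\]
A pair $i>j$ contributes one factor to $e_I$ if $\eps(I_i,I_j)=1$, and none otherwise. Hence
\[
e_I\equiv\Delta_I:=\prod_{i>j,\ \eps(I_i,I_j)=1}(z_i-z_j)\pmod\h,
\]
and the degree $d$ of $e_I$ is the same for all $I\in\I_\lambda$. The transposition $s_a$ negates $z_{a+1}-z_a$ and permutes the other differences $z_i-z_j$ with $i>j$. Therefore
\begin{equation}\label{eq:sign}
-s_a\Delta_I=\eps(I_a,I_{a+1})\,\Delta_{s_aI}.
\end{equation}

\section{Super stable envelopes}\label{sec:stab}

The axioms of \cite[Section 4.1]{RR} for the \emph{super stable envelope} $\kappa_{\sigma,I}\in H_\lambda$ are:
\begin{description}
\item[A0] $\kappa_{\sigma,I}$ is homogeneous of degree $d$;
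\item[A1] $\kappa_{\sigma,I}|_I=e_{\sigma,I}$;
\item[A2] $\h$ divides $\kappa_{\sigma,I}|_J$ for $J\ne I$;
\item[A3] $e^{\ver}_{\sigma,J}$ divides $\kappa_{\sigma,I}|_J$ for all $J$.
\end{description}
By \eqref{eq:act}, a class $f$ satisfies the axioms for $(\id,\sigma^{-1}I)$ if and only if $\sigma f$ satisfies them for $(\sigma,I)$. So it is enough to prove existence and uniqueness of $\kappa_I=\kappa_{\id,I}$, and then
\begin{equation}\label{eq:sigma}
\kappa_{\sigma,I}=\sigma\kappa_{\sigma^{-1}I}.
\end{equation}

\section{Existence of super stable envelopes}\label{sec:exist}

\subsection{The operators}
For $a=1,\dots,n-1$ put $\alpha_a=z_{a+1}-z_a$ and
\begin{equation}\label{eq:T}
\cT_af=\h\,\frac{f-s_af}{\alpha_a}-s_af=\frac{\h f-(\h+\alpha_a)s_af}{\alpha_a}.
\end{equation}
Up to sign and homogenization, this is the left Demazure--Lusztig operator of \cite{MNS}. By the first expression, $\cT_a$ acts on $P_\lambda$, preserves degrees, and is congruent to $-s_a$ modulo $\h$. By the second expression and \eqref{eq:act},
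\begin{equation}\label{eq:Tloc}
\alpha_a\cdot(\cT_af)|_J=\h\,f|_J-(\h+\alpha_a)\,s_a\bigl(f|_{s_aJ}\bigr).
\end{equation}
In particular $\cT_a$ descends to $H_\lambda$.

\subsection{Two lemmas}
Axioms {\bf A0} and {\bf A3} do not involve $I$. Let $V\subset H_\lambda$ be the complex vector space they define for $\sigma=\id$:
\[
V=\{f\text{ homogeneous of degree }d\ :\ e^{\ver}_J\text{ divides }f|_J\text{ for all }J\}.
\]

\begin{lemma}\label{lem:lead}
If $f\in V$ is not zero, then $f|_J=\gamma\, e_J$ for some $J$ and some $\gamma\in\C^\times$.
\end{lemma}

\begin{proof}
Let $J$ be the lexicographically largest word with $f|_J\neq0$. If $i>j$ and $J_i>J_j$, then $s_{i,j}J$ is larger than $J$, so $z_i-z_j$ divides $f|_J$ by \eqref{eq:gkm}. These linear forms are coprime to each other and to $e^{\ver}_J$. Thus $e_J$ divides $f|_J$, and both have degree $d$.
\end{proof}

\begin{lemma}\label{lem:pres}
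We have $\cT_aV\subset V$.
\end{lemma}

\begin{proof}
Let $f\in V$. Then $s_a(f|_{s_aJ})$ is divisible by $s_ae^{\ver}_{s_aJ}=e^{\ver}_{s_a,J}$. Every $\id$-repelling vertical weight other than $\h+\alpha_a$ is also $s_a$-repelling, so $e^{\ver}_J$ divides $(\h+\alpha_a)e^{\ver}_{s_a,J}$. Hence $e^{\ver}_J$ divides both terms on the right of \eqref{eq:Tloc}. Being coprime to $\alpha_a$, it divides $(\cT_af)|_J$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:exist}
Super stable envelopes exist and are unique. For all $I$ and $a$ we have
\begin{equation}\label{eq:rec}
\cT_a\kappa_I=\eps(I_a,I_{a+1})\,\kappa_{s_aI}.
\end{equation}
\end{theorem}

\begin{proof}
Say that $f\in V$ has \emph{type $I$} if $f|_J\equiv\delta_{I,J}\Delta_I\pmod\h$ for all $J$. A class satisfying the axioms for $\kappa_I$ has type $I$. Conversely, if $f$ has type $I$, then reduction modulo $\h$ forces $J=I$ and $\gamma=1$ in Lemma \ref{lem:lead}, so $f$ satisfies the axioms. The difference of two classes of type $I$ has all restrictions divisible by $\h$, so it is zero by the same lemma. This proves uniqueness.

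If $f$ has type $I$, then $\cT_af\in V$ by Lemma \ref{lem:pres}, and \eqref{eq:sign} gives
\[
(\cT_af)|_J\equiv-s_a\bigl(f|_{s_aJ}\bigr)\equiv\eps(I_a,I_{a+1})\,\delta_{s_aI,J}\,\Delta_{s_aI}\pmod\h.
\]
So if $\kappa_I$ exists, then $\kappa_{s_aI}$ exists and \eqref{eq:rec} holds. As $S_n$ is transitive on $\I_\lambda$, it remains to find one envelope. For the weakly increasing word $I^0$ all horizontal weights are repelling. Hence the class $[p_{I^0}]\in H^*_\T(\F_\lambda)$ of the point restricts to $e^{\hor}_{I^0}$ at $I^0$ and to zero elsewhere, and
\begin{equation}\label{eq:point}
\kappa_{I^0}=e^{\ver}_{I^0}\cdot[p_{I^0}]
\end{equation}
satisfies the axioms.
\end{proof}

\subsection{Example: $\mathbb P^1$}
Let $\lambda=(1,1)$, and list the restrictions at the words $12$ and $21$. Formula \eqref{eq:point} gives $\kappa_{12}=(z_2-z_1,\,0)$. Then \eqref{eq:Tloc} gives $\kappa_{21}=\cT_1\kappa_{12}=(\h,\,z_2-z_1+\h)$, in agreement with \cite[Section 4.2]{RR}.

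\section{Super weight functions}\label{sec:weight}

\subsection{Definition}
In this section $m=2$ and $\lambda=(k,n-k)$. We identify a word $I$ with the set $\{i_1<\dots<i_k\}$ of positions of the letter $1$, so that $I^0=\{1,\dots,k\}$. Put $\eta=(-1)^{r_2}$ and
\[
C=\h^k\prod_{1\le j<i\le n}(z_i-z_j+\h)\ \prod_{b=1}^k\prod_{j=1}^n\frac1{z_j-t_b+\h}.
\]
The four definitions of \cite[Section 5]{RR} are the four cases of the formula
\begin{equation}\label{eq:U}
U_I=C^{r_2}\prod_{b=1}^k\Biggl(\prod_{j<i_b}\bigl(\h+\eta(t_b-z_j)\bigr)\prod_{j>i_b}(z_j-t_b)\Biggr)
\prod_{b<b'}\frac{(t_{b'}-t_b+\h)^{r_1+r_2-1}}{t_{b'}-t_b}.
\end{equation}
The \emph{super weight functions} are
\[
W_I(t;z)=\Sym_k U_I,\qquad W_{\sigma,I}=\sigma W_{\sigma^{-1}I}.
\]
Here $\Sym_k$ is the sum over all permutations of $t_1,\dots,t_k$, and $\sigma$ acts on the variables $z$. The operators \eqref{eq:T} act on rational functions of $t,z,\h$. They commute with $\Sym_k$ and with multiplication by $s_a$-invariant functions.

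Write $W_I|_J$ for the result of substituting $\{z_j:j\in J\}$ for the variables $t$. No denominator in \eqref{eq:U} becomes zero, so this is a rational function of $z,\h$. Formulas \eqref{eq:act} and \eqref{eq:Tloc} hold for these substitutions as well.

\subsection{Interpolation property}

\begin{lemma}\label{lem:step}
If $a\in I$ and $a+1\notin I$, then $\cT_aW_I=W_{s_aI}$.
\end{lemma}

\begin{proof}
Let $a=i_b$ and $\alpha=\alpha_a$. By \eqref{eq:U} there is an $s_a$-invariant function $G$ with
\[
U_I=G\,(\h+\alpha)^{r_2}\,(z_{a+1}-t_b),\qquad
U_{s_aI}=G\,(\h+\alpha)^{r_2}\,\bigl(\h+\eta(t_b-z_a)\bigr).
\]
We have $(\h+\alpha)(\h-\alpha)^{r_2}=(\h+\alpha)^{r_2}(\h+\eta\alpha)$. So $\cT_aU_I=U_{s_aI}$ follows from the identity
\[
\h(z_{a+1}-t_b)-(\h+\eta\alpha)(z_a-t_b)=\alpha\bigl(\h+\eta(t_b-z_a)\bigr).
\]
Now apply $\Sym_k$.
\end{proof}

\begin{theorem}\label{thm:W}
For all $\sigma,I,J$ we have $W_{\sigma,I}|_J=\kappa_{\sigma,I}|_J$. In particular, the substitutions $W_{\sigma,I}|_J$ are polynomials, and the class $[W_{\sigma,I}]$ that they define is the super stable envelope.
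\end{theorem}

\begin{proof}
By \eqref{eq:sigma} we may take $\sigma=\id$. Every $I$ is reached from $I^0$ by steps as in Lemma \ref{lem:step}. In such a step, the substitutions of $W_I$ and the restrictions of $\kappa_I$ change by the same rule \eqref{eq:Tloc}. So we may take $I=I^0$.

A term of $W_{I^0}|_J$ is the value of $U_{I^0}$ at $t_b=z_{j_b}$, for an ordering $j_1,\dots,j_k$ of $J$. Because of the factors $z_j-t_b$ with $j>b$, it vanishes unless $j_b\le b$ for all $b$, that is, unless $j_b=b$ for all $b$. In this one term the factors of \eqref{eq:U} without $\h$ cancel down to $e^{\hor}_{I^0}$. The factors with $\h$ cancel down to
\[
\prod_{j<i\le k}(z_i-z_j+\h)^{r_1}\prod_{k<j<i}(z_i-z_j+\h)^{r_2}=e^{\ver}_{I^0}.
\]
This is immediate for $r_2=0$. For $r_2=1$, the denominators $z_j-z_b+\h$ of $C$ cancel against the factors $\h+\eta(t_b-z_j)$ if $j<b$, against $\h^k$ if $j=b$, and against the first product in $C$ if $j>b$. We have obtained the restrictions of \eqref{eq:point}.
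\end{proof}

\subsection{$R$-matrix property}
Theorem \ref{thm:W} seems to control only finitely many values of $W_I$. Applied to a larger Grassmannian, it controls the whole function.

\begin{theorem}\label{thm:Wrec}
For all $I$ and $a$ we have $\cT_aW_I=\eps(I_a,I_{a+1})\,W_{s_aI}$ as rational functions.
\end{theorem}

\begin{proof}
Consider $\Gr_k\C^{k+n}$ with equivariant variables $(y_1,\dots,y_k,z_1,\dots,z_n)$, and the subset $k+I=\{k+i:i\in I\}$. In \eqref{eq:U} for $k+I$, collect the factors that contain a variable $y$:
\[
U_{k+I}=U_I\cdot\prod_{b,b'}\bigl(\h+\eta(t_b-y_{b'})\bigr)
\left(\frac{\prod_{b<b'}(y_{b'}-y_b+\h)\prod_{b,j}(z_j-y_b+\h)}{\prod_{b,b'}(y_{b'}-t_b+\h)}\right)^{r_2}.
\]
The cofactor of $U_I$ is independent of $I$, symmetric in $t$, and symmetric in $z$. Its value $D$ at $t=y$ is defined and is not zero. The substitution $t=y$ corresponds to the fixed point $K=\{1,\dots,k\}$, so Theorem \ref{thm:W} gives
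\[
\kappa_{k+I}|_K=D\cdot W_I(y;z).
\]
Restrict the relation $\cT_{k+a}\kappa_{k+I}=\eps(I_a,I_{a+1})\kappa_{k+s_aI}$ of Theorem \ref{thm:exist} to $K$. The transposition $s_{k+a}$ fixes $K$ and exchanges $z_a$ with $z_{a+1}$, so \eqref{eq:Tloc} yields
\[
D\cdot\cT_aW_I(y;z)=\eps(I_a,I_{a+1})\,D\cdot W_{s_aI}(y;z).
\]
Cancel $D$ and rename $y$ as $t$.
\end{proof}

\section{Local tensor coordinates on $(\C^m)^{\otimes n}$}\label{sec:ltc}

Let $v_1,\dots,v_m$ be the standard basis of $\C^m$, and put $v_I=v_{I_1}\otimes\dots\otimes v_{I_n}$. Define
\begin{equation}\label{eq:R}
R(\zeta)(v_c\otimes v_{c'})=\frac{\h\,v_{c'}\otimes v_c+\eps(c,c')\,\zeta\,v_c\otimes v_{c'}}{\h-\zeta},
\end{equation}
and let $R_{i,j}(\zeta)=R_{j,i}(\zeta)$ be this operator acting in the $i$th and $j$th tensor factors. For $m=2$, in the basis $v_{22},v_{21},v_{12},v_{11}$, it is
\[
R(\zeta)=\frac1{\h-\zeta}
\begin{pmatrix}
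\h-(-1)^{r_2}\zeta&0&0&0\\
0&\zeta&\h&0\\
0&\h&\zeta&0\\
0&0&0&\h-(-1)^{r_1}\zeta
\end{pmatrix}.
\]
These are the four matrices $R^{(r)}(\zeta)$ of \cite[Section 8.2]{RR}, where the names $v_1$ and $v_2$ are interchanged.

All vector spaces below are over $\C(z,\h)$. Let $\mathbb H_n=\bigoplus_\lambda H_\lambda\otimes_{\C[z,\h]}\C(z,\h)$. For $m=2$, let $\mathbb W_n$ be the direct sum over $k$ of the spans of the functions $W_I$ with $|I|=k$. Define linear maps on $(\C^m)^{\otimes n}\otimes\C(z,\h)$ by $\Stab_\sigma(v_I)=\kappa_{\sigma,I}$ and, for $m=2$, by $W_\sigma(v_I)=W_{\sigma,I}$.

\begin{theorem}\label{thm:ltc}
The maps $\Stab_\sigma$ are isomorphisms onto $\mathbb H_n$, and the maps $W_\sigma$ are isomorphisms onto $\mathbb W_n$. Each of the two families $L_\sigma$ forms local tensor coordinates with $R$-matrix \eqref{eq:R}, that is,
\[
L_{\sigma s_a}^{-1}\circ L_\sigma=R_{\sigma(a),\sigma(a+1)}\bigl(z_{\sigma(a+1)}-z_{\sigma(a)}\bigr).
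\]
\end{theorem}

\begin{proof}
Let $f$ stand for $\kappa$ or $W$, so that $f_{\sigma,I}=\sigma f_{\sigma^{-1}I}$. By \eqref{eq:T} we have $(\h+\alpha_a)s_a=\h-\alpha_a\cT_a$. Apply this to $f_{s_aI}$ and use Theorem \ref{thm:exist} or Theorem \ref{thm:Wrec}:
\[
(\h+\alpha_a)f_{s_a,I}=\h f_{s_aI}-\eps(I_a,I_{a+1})\,\alpha_af_I.
\]
Replace $I$ by $\sigma^{-1}I$ and apply $\sigma$. With $i=\sigma(a)$ and $j=\sigma(a+1)$ we get
\[
f_{\sigma s_a,I}=\frac{\h\,f_{\sigma,s_{i,j}I}+\eps(I_i,I_j)\,(z_i-z_j)\,f_{\sigma,I}}{z_j-z_i+\h}.
\]
For $f=W$ this is \cite[Theorem 6.5]{RR}, in all of its cases. In operator form it reads
\begin{equation}\label{eq:L}
L_{\sigma s_a}=L_\sigma\circ R_{i,j}(z_i-z_j).
\end{equation}
Replacing $\sigma$ by $\sigma s_a$ gives $L_\sigma=L_{\sigma s_a}\circ R_{i,j}(z_j-z_i)$. In particular, the image of $L_\sigma$ does not depend on $\sigma$.

It remains to check invertibility. By {\bf A1} and {\bf A2}, the square matrix $(\kappa_{\sigma,I}|_J)$ is diagonal modulo $\h$, with non-zero diagonal entries. So its determinant is not zero, and the $\kappa_{\sigma,I}$ form a basis of $\mathbb H_n$. By Theorem \ref{thm:W}, the $W_{\sigma,I}$ with $|I|=k$ are linearly independent too.
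\end{proof}

For $n=3$, applying \eqref{eq:L} along the two sides of $s_1s_2s_1=s_2s_1s_2$ gives the Yang--Baxter equation
\[
R_{1,2}(z_1-z_2)R_{1,3}(z_1-z_3)R_{2,3}(z_2-z_3)=R_{2,3}(z_2-z_3)R_{1,3}(z_1-z_3)R_{1,2}(z_1-z_2).
\]

\section{Yangian $R$-matrices of $\gl(M|N)$}\label{sec:yang}

Give $v_c$ the parity $r_c$. Then $\C^m=\C^{M|N}$, where $M$ and $N$ are the numbers of even and odd letters. The graded permutation is $P(v_c\otimes v_{c'})=(-1)^{r_cr_{c'}}v_{c'}\otimes v_c$. The Yangian $R$-matrix of $\gl(M|N)$ is $1+uP$, and its $\check R$ version is $P(1+uP)=P+u$. As in \cite[Section 9]{RR}, we normalize it to
\begin{equation}\label{eq:Y}
\frac{P+u}{1+u}\bigg|_{u=-\h/\zeta}=\frac{\h-\zeta P}{\h-\zeta}.
\end{equation}
The $\check R$ version of \eqref{eq:R} is its composition with the ordinary flip:
\[
\check R(\zeta)=\frac{\h+\zeta E}{\h-\zeta},\qquad E(v_c\otimes v_{c'})=\eps(c,c')\,v_{c'}\otimes v_c.
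\]

\begin{proposition}\label{prop:yang}
There are signs $\theta_I$ such that, for every $a$, the matrix of $\check R_{a,a+1}(\zeta)$ in the basis $\theta_Iv_I$ is the matrix of \eqref{eq:Y}, acting in the factors $a,a+1$, in the basis $v_I$.
\end{proposition}

\begin{proof}
On $v_c\otimes v_c$ we have $E=-P$. On $v_c\otimes v_{c'}$ with $c\ne c'$, the operators $E$ and $-P$ differ by the sign $\theta(c,c')=-(-1)^{r_cr_{c'}}$. Let $\theta_I$ be the product of $\theta(I_i,I_j)$ over all $i<j$ with $I_i>I_j$. Then $\theta_{s_aI}=\theta(I_a,I_{a+1})\theta_I$ whenever $I_a\ne I_{a+1}$. So the change of basis turns $E_{a,a+1}$ into $-P_{a,a+1}$.
\end{proof}

\begin{remark}
For $r=11$ all the signs $\theta_I$ are $1$. For $r=00,10,01$ the change of basis negates the two off-diagonal entries of the $4\times4$ matrix $\check R(\zeta)$. It is not displayed in \cite[Section 9]{RR}, but it is needed there for the matrices to agree entry by entry.
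\end{remark}

For $m=2$, Theorem \ref{thm:exist} gives (i), Theorem \ref{thm:W} gives (ii), and Theorem \ref{thm:ltc} with Proposition \ref{prop:yang} gives (iii).

\end{document}
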